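\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\ur}{\underline{\mathbf R}}
\newcommand{\Mn}{M_{\langle n\rangle}}
\newcommand{\Mtwo}{M_{\langle 2\rangle}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[A short proof of a border rank bound]{A short proof of the lower bound $2n^2-n+1$ for the border rank of matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Landsberg and Micha{\l}ek that $n\times n$ matrix multiplication has border rank at least $2n^2-n+1$ for every $n\geq 2$. For $n\geq 3$ we construct a Koszul flattening that kills one summand of a given approximation and whose rank is bounded by a one-line computation. For $n=2$, a case that the original proof quotes from earlier work, we give a dimension count. The proof uses only linear algebra and compactness.
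\end{abstract}

\keywords{matrix multiplication complexity, border rank, Koszul flattening}
\maketitle

\section{Introduction}

By work of Bini \cite{Bini}, the exponent of matrix multiplication is determined by the border rank $\ur(\Mn)$ of the tensor $\Mn\in\BC^{n^2}\ot\BC^{n^2}\ot\BC^{n^2}$ that multiplies $n\times n$ matrices. Strassen \cite{Strassen} proved $\ur(\Mn)\geq 3n^2/2$, and Landsberg and Ottaviani \cite{LO} reached $2n^2-n$ with Koszul flattenings. Landsberg and Micha{\l}ek \cite{LM} then showed that
\[
\ur(\Mn)\geq 2n^2-n+1\qquad\text{for all } n\geq 2.
\]
The purpose of this article is to give a simpler proof of this inequality.

For $n\geq3$, the argument of \cite{LM} removes one summand of an approximation by passing to the quotient by some matrix $a$. It degenerates $a$ to a matrix unit using the symmetry group of $\Mn$, and then triangularizes a Koszul flattening of the resulting tensor by induction along a specially designed order. The sequel \cite{LMlog}, which proves a better bound for large $n$, relies on the same order. We keep the idea of removing a summand, but we fit the flattening to $a$, whatever $a$ may be. This eliminates the degeneration, the order and the induction.

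For $n=2$, the inequality is Landsberg's theorem $\ur(\Mtwo)\geq7$, which \cite{LM} quotes from \cite{L,HIL}. We prove this case as well. We use a test from \cite{CHL}, but need no Borel fixed points, no list of candidates and no explicit matrices.

\subsection*{Overview}
In \S\ref{defs} we recall border rank and Koszul flattenings. In \S\ref{lemmas} we prove two lemmas of linear algebra, and in \S\ref{bound} we prove the theorem. Remarks next to the statements identify the ideas that come from earlier work. No cited result is needed in the proofs.

\subsection*{Notation}
We fix $n\geq 2$ and $n$-dimensional complex vector spaces $U,V,W$, and put $A=U^*\ot V$, $B=V^*\ot W$, $C=W^*\ot U$. Elements of $A$ are viewed as linear maps $U\to V$. In bases $u_i,v_j,w_l$ with dual bases $u^i,v^j,w^l$,
\[
\Mn=\sum_{i,j,l}(u^i\ot v_j)\ot(v^j\ot w_l)\ot(w^l\ot u_i)\in A\ot B\ot C .
\]
We write $[m]=\{1,\dots,m\}$, and $\langle\,\cdot\,\rangle$ denotes linear span. If $\pi$ is a linear map defined on $A$, then $\pi T$ is the result of applying it to the first factor of $T\in A\ot B\ot C$.

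\section{Border rank and Koszul flattenings}\label{defs}

The {\it border rank} $\ur(T)$ of a tensor $T$ is the least $r$ such that $T$ is the limit of a sequence
\begin{equation}\label{approx}
T_t=\sum_{i=1}^r a_i(t)\ot b_i(t)\ot c_i(t),\qquad t=1,2,\dots
\end{equation}

Let $A'=\BC^{2n-1}$ have basis $e_1,\dots,e_{2n-1}$. For $I\subset[2n-1]$, let $e_I$ be the wedge product of the $e_k$, $k\in I$, in increasing order. The {\it Koszul flattening} \cite{LO} of $T\in A'\ot B\ot C$ is the map
\[
T^\wedge:\Lambda^{n-1}A'\ot B^*\longrightarrow\Lambda^nA'\ot C
\]
that depends linearly on $T$ and is given on rank one tensors by
\[
(e\ot b\ot c)^\wedge(\omega\ot\beta)=\beta(b)\,(e\wedge\omega)\ot c .
\]
This last map has image $(e\wedge\Lambda^{n-1}A')\ot c$, of dimension $N:=\binom{2n-2}{n-1}$. Matrix rank is subadditive and cannot increase in a limit, so
\begin{equation}\label{koszul}
\rank T^\wedge\leq N\,\ur(T).
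\end{equation}

\section{The projection lemmas}\label{lemmas}

Vectors $p_1,\dots,p_{2n-1}\in U$ and covectors $q_1,\dots,q_{2n-1}\in V^*$ define a linear map
\begin{equation}\label{pi}
\pi:A\to A',\qquad \pi(X)=\sum_{k=1}^{2n-1}q_k(Xp_k)\,e_k .
\end{equation}
In what follows, $I$ always denotes an $n$-element subset of $[2n-1]$.

\begin{lemma}\label{ranklem}
If any $n$ of the $q_k$ are linearly independent, then
\[
\rank\,(\pi\Mn)^\wedge\geq n\sum_I\dim\langle p_k\mid k\in I\rangle .
\]
\end{lemma}

\begin{proof}
We have $\pi\Mn=\sum_{j,l}e_j\ot(q_j\ot w_l)\ot(w^l\ot p_j)$. So for $v\ot\gamma\in V\ot W^*=B^*$ the flattening is
\[
\omega\ot(v\ot\gamma)\longmapsto\sum_{j=1}^{2n-1}q_j(v)\,(e_j\wedge\omega)\ot(\gamma\ot p_j).
\]
Fix $I$ and $k\in I$. There are $n-1$ indices outside $I$, so some $v\in V$ has $q_k(v)=1$ and $q_j(v)=0$ for all $j\notin I$. With this $v$ and $\omega=e_{I\setminus\{k\}}$, only the term $j=k$ survives, and it equals $\pm e_I\ot\gamma\ot p_k$. Hence the image contains $\bigoplus_I e_I\ot W^*\ot\langle p_k\mid k\in I\rangle$.
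\end{proof}

The next lemma shows that $\pi$ can kill any prescribed matrix while the sum in Lemma~\ref{ranklem} stays within one of its largest possible value.

\begin{lemma}\label{choicelem}
For every nonzero $a\in A$ one can choose the $p_k$ and $q_k$ so that $\pi(a)=0$, any $n$ of the $q_k$ are linearly independent, and $(p_k)_{k\in I}$ is a basis of $U$ for every $I\neq[n]$.
\end{lemma}

\begin{proof}
Pick $z\in U$ with $az\neq0$. Identify $V$ with the polynomials in $s$ of degree less than $n$ in such a way that $az=\prod_{k=n+1}^{2n-1}(s-k)$, and let $q_k$ be evaluation at $s=k$. Any $n$ of the $q_k$ are independent. The condition $\pi(a)=0$ says that $p_k\in H_k:=\ker(q_k\circ a)$ for all $k$. Here $\dim H_k\geq n-1$, and $z\in H_k$ if and only if $k>n$.

Let $I\neq[n]$. Then $I$ contains some $i>n$. It also contains some $j\leq n$, because only $n-1$ indices exceed $n$. Put $p_i=z$ and choose the other $p_k\in H_k$, $k\in I$, one at a time with $p_j$ last, each outside the span $S$ of those already chosen. Before the last step this is possible because $\dim S<n-1$. At the last step $\dim S=n-1$, so it could fail only if $H_j=S$, whereas $z\in S\setminus H_j$.

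Thus for each $I\neq[n]$ the determinant of $(p_k)_{k\in I}$ is a nonzero polynomial on the vector space $H_1\times\cdots\times H_{2n-1}$. Take a point at which none of these finitely many polynomials vanishes.
\end{proof}

\begin{remark}
Lovitz \cite[Lemma 3.1]{Lovitz} shows, by an argument dual to that of Lemma~\ref{ranklem}, that the Koszul flattening of $\sum_k e_k\ot q_k\ot p_k$ is invertible when both families are in general linear position. That case includes the projection by polynomial multiplication used in \cite{LO}, but it does not suffice here. If $a$ has rank one, then $\pi(a)=0$ forces $n$ of the $p_k$ or $n$ of the $q_k$ into a hyperplane. So the exceptional set in Lemma~\ref{choicelem} cannot be avoided.
\end{remark}

\section{The lower bound for the border rank of matrix multiplication}\label{bound}

\begin{theorem}[Landsberg--Micha{\l}ek \cite{LM}]\label{main}
For every $n\geq2$, $\ur(\Mn)\geq2n^2-n+1$.
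\end{theorem}

\begin{remark}
The limiting step in the proof for $n\geq 3$ is the border substitution idea of \cite{LM}; see also \cite[Lemma 2.4]{Lovitz}. A short proof of Theorem~\ref{main} by another method was announced in \cite{Friedman}. We have not seen its text; to the best of our knowledge it was withdrawn because of an error.
\end{remark}

\begin{remark}
Proofs for $n=2$ that can be checked by hand appear in \cite{CHL,DM}. Dole\v{z}\'alek and Micha{\l}ek \cite{DM} establish a rank bound for a nonlinear flattening and then evaluate a $64\times64$ matrix. Conner, Harper and Landsberg \cite{CHL} use border apolarity \cite{BB} to reduce to three Borel fixed candidates, which they then test. Inequality \eqref{test} below is their $(210)$-test, and the device of factoring out the contribution of $D$ is also theirs. What we add is the observation $\dim(V\cdot G)>\dim G$, which handles all subspaces $E$ at once.
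\end{remark}

\begin{proof}[Proof of Theorem \ref{main} for $n\geq3$]
Let $r=\ur(\Mn)$ and let $T_t\to\Mn$ be as in \eqref{approx}. Rescale so that each $a_1(t)$ is a unit vector, and pass to a subsequence with $a_1(t)\to a\neq0$. Take $\pi$ from Lemma~\ref{choicelem}, and take $\lambda\in A^*$ with $\lambda(a)\neq0$. For large $t$ define
\[
\pi_t(X)=\pi(X)-\frac{\lambda(X)}{\lambda(a_1(t))}\,\pi(a_1(t)).
\]
Then $\pi_t$ kills $a_1(t)$, and $\pi_t\to\pi$ because $\pi(a)=0$. So the tensors $\pi_tT_t$ have rank at most $r-1$ and converge to $\pi\Mn$. Hence $\ur(\pi\Mn)\leq r-1$.

In the sum of Lemma~\ref{ranklem}, every $I\neq[n]$ contributes $n$. The set $[n]$ contributes at least $n-1$, since $p_1,\dots,p_{n-1},p_{n+1}$ is a basis. Using \eqref{koszul} and $n\binom{2n-1}{n}=(2n-1)N$, we obtain
\[
(r-1)N\ \geq\ n\left(n\binom{2n-1}{n}-1\right)=(2n^2-n)N-n .
\]
For $n\geq3$ we have $N\geq2n-2>n$. As $r$ is an integer, $r-1\geq2n^2-n$.
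\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=2$]
Write $x=v_1$, $y=v_2$, and identify $V^*$ with $V$ by $v^1=y$, $v^2=-x$. Then $A\ot B=U^*\ot V\ot V\ot W$ and $\sum_jv_j\ot v^j=x\ot y-y\ot x$. So the image of $\Mtwo:C^*\to A\ot B$ is the four-dimensional space
\[
D=U^*\ot\Lambda^2V\ot W,\qquad\text{and}\qquad (A\ot B)/D=U^*\ot S^2V\ot W .
\]

Suppose $T_t\to\Mtwo$ as in \eqref{approx} with $r=6$. After a perturbation tending to zero, the six tensors $a_i(t)\ot b_i(t)$ span a six-dimensional space $E_t\subset A\ot B$. The Grassmannian is compact, so we may assume $E_t\to E$. Since $T_t(C^*)\subset E_t$, we have $D\subset E$. Thus $F:=E/D$ is a two-dimensional subspace of $U^*\ot S^2V\ot W$. Let $G\subset S^2V\ot W$ be the span of the contractions of elements of $F$ with linear forms on $U^*$. Then $F\subset U^*\ot G$, and in particular $G\neq0$. We claim that $\dim G=1$.

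For a subspace $L\subset A\ot B$, let $A\wedge L$ be the image of $A\ot L$ in $\Lambda^2A\ot B$. Each rank one generator of $E_t$ contributes at most three dimensions to $A\wedge E_t$. Passing to the limit,
\begin{equation}\label{test}
\dim(A\wedge E)\leq18 .
\end{equation}
On the other hand $\dim(A\wedge D)=16$, because $A\ot D\to\Lambda^2A\ot B$ is injective. Indeed, view an element of the kernel in $A\ot A\ot B$, which contains three copies of $V$. It is symmetric in the two copies of $A$ and skew in the second and third copies of $V$. It is therefore also skew in the first and third copies of $V$, hence alternating in all three. It vanishes because $\Lambda^3V=0$.

Now multiply the three copies of $V$, that is, define $\mu:\Lambda^2A\ot B\to S^3V\ot W$ by
\[
\big((\xi\ot v)\wedge(\xi'\ot v')\big)\ot(v''\ot w)\longmapsto\det(\xi,\xi')\,vv'v''\ot w .
\]
This map kills $A\wedge D$. As $\det(\xi,\cdot)$ runs through all linear forms on $U^*$, it sends $A\wedge E$ onto $V\cdot G=xG+yG$. Hence $\dim(V\cdot G)\leq18-16=2$. The spaces $xG$ and $yG$ both have dimension $\dim G$. They are distinct, since the highest power of $x$ occurring in $xG$ exceeds the highest occurring in $yG$. So $\dim G<\dim(V\cdot G)\leq2$, which proves the claim.

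It follows that $F=U^*\ot g$ for some $g\in S^2V\ot W$. We have used only that $E$ contains $D$ and is a limit of six-dimensional spans of rank one elements of $A\ot B$. These hypotheses are unchanged when we reverse the four factors of $U^*\ot V\ot V\ot W$, which exchanges the roles of $U^*$ and $W$. So also $F=h\ot W$ for some $h\in U^*\ot S^2V$. But then $G=G'\ot W$, where $G'\subset S^2V$ is the space of contractions of $h$. Thus $\dim G$ is even, contradicting the claim. Hence $\ur(\Mtwo)\geq7$.
\end{proof}

\end{document}
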